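\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Exact Order of the Total Variation--Hellinger Inequality\\ for Gaussian Mixtures in Every Dimension}
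\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the largest Hellinger distance between two Gaussian location mixtures whose total variation distance is at most $t$. For mixing distributions on a compact convex set of diameter $2R$, it is $t\,(n+1)^{-1/2}3^{n/2}e^{R\sqrt{2n/3}}$, where $n$ solves $t=(eR^2/(8n))^{n/2}e^{-R\sqrt{8n/3}}$. The constant factor depends only on $R$, and not on the dimension or the shape of the set. The same formula holds for the square root of the $\chi^2$-divergence. This improves the inequality of \citet{jung2026}, which is dimension-dependent and sharp only up to a constant in an exponent. We also treat their question about unbounded mixing distributions. For $\sigma$-sub-Gaussian tails the answer is $t^{\beta(\sigma)+o(1)}$, where $\beta(\sigma)<1$ is the value of an extremal problem in the plane, and $\beta(\sigma)$ exceeds the trivial value $1/2$ if and only if $\sigma<1$. Finally, we obtain the large-sample minimax Hellinger risk under Huber contamination up to a constant factor.
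\end{abstract}

\section{Introduction}
Gaussian location mixtures are a standard model for density estimation and the basis of empirical Bayes methods for normal means. A probability measure $\pi$ on $\R^d$ generates the mixture
\begin{align*}
    f_\pi(x):=\int_{\R^d}\phi_d(x-\theta)\,d\pi(\theta),\qquad \phi_d(x):=(2\pi)^{-d/2}e^{-\norm{x}_2^2/2}.
\end{align*}
We compare two such mixtures in the distances $\TV(p,q):=\frac12\int|p-q|$ and $H(p,q):=(\frac12\int(\sqrt p-\sqrt q)^2)^{1/2}$. Arbitrary densities satisfy
\begin{align}
    \label{eq:general}
    H^2(p,q)\le \TV(p,q)\le\sqrt2\,H(p,q).
\end{align}
For a class $\mathcal P$ of mixing distributions, the best possible replacement for the first inequality is given by the modulus of continuity
\begin{align*}
    \omega(\mathcal P,t):=\sup\left\{H(f_\pi,f_\eta):\pi,\eta\in\mathcal P,\ \TV(f_\pi,f_\eta)\le t\right\}.
\end{align*}
This modulus matters in robust statistics: outliers perturb a model in total variation, whereas empirical Bayes regret is controlled by the Hellinger distance \citep{jiang2009,chen2026}.

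For compactly supported mixing distributions, \citet{jia2023} showed that $H^2$, the Kullback--Leibler divergence and the $\chi^2$-divergence are all of the same order, and \citet{lee2026} made these comparisons dimension-free. Total variation behaves differently. Answering a question of \citet{jia2023}, \citet{jung2026} proved that, for mixing distributions on $[-M,M]^d$ and small $t$,
\begin{align}
    \label{eq:JG}
    \omega(\mathcal P,t)\le t^{1-\frac{2+\delta}{\log\log(1/t)}},
\end{align}
and that the reverse inequality holds along a sequence $t\downarrow0$ with $0.33$ in place of $2+\delta$. The ratio of these two bounds exceeds every power of $\log(1/t)$. In addition, the range of $t$ in which \eqref{eq:JG} is proved shrinks with $d$, and unbounded mixing distributions were left open.

In this paper, we find $\omega$ up to a constant factor. For $R>0$ and $t\in(0,1)$, let $n>0$ be the real number solving
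\begin{align}
    \label{def:tR}
    t=t_R(n):=\left(\frac{eR^2}{8n}\right)^{n/2}e^{-R\sqrt{8n/3}},
\end{align}
and set
\begin{align}
    \label{def:Psi}
    \Psi_R(t):=t\cdot\frac{3^{n/2}\,e^{R\sqrt{2n/3}}}{\sqrt{n+1}}.
\end{align}
Let $\mathcal P_K$ be the class of probability measures on a compact convex set $K\subset\R^d$ of diameter $2R$. We prove that
\begin{align}
    \label{eq:headline}
    e^{-C_0(1+R^2)}\,\Psi_R(t)\le\omega(\mathcal P_K,t)\le e^{C_0(1+R^2)}\,\Psi_R(t),\qquad 0<t<R\wedge1,
\end{align}
with a universal constant $C_0$. This range of $t$ contains every positive value that $\TV$ takes on the class. We then remove the compactness assumption and find the exponent of $\omega$ for tails $\exp(-\frac12(\norm\theta_2/\sigma)^m)$, for all $m,\sigma>0$.

Our upper bound does not use polynomial approximation. We multiply the entropy-optimal drift of \citet{follmer1985} by a complex number, which turns a pair of mixtures in any dimension into a single subharmonic function on $\CC$. The use of such drifts for functional inequalities goes back to \citet{borell2000} and \citet{lehec2013}, and \citet{eldan2018} used real multiples of the drift to prove anti-concentration. The resulting planar problem is handled with harmonic measure and the semicircle potential from the theory of weighted polynomials \citep{saff1997}. The matching example is a Hermite polynomial multiplied by a Bessel function.

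As an application, the minimax squared Hellinger risk under $\epsilon$-contamination is of order $\Psi_R(\epsilon)^2$ once the sample size exceeds $\epsilon^{-2}\log^{d+1}(1/\epsilon)$.

\subsection{Paper Organization}
Section~\ref{sec:main} contains the upper bound, and Section~\ref{sec:sharp} the matching construction. Section~\ref{sec:app} treats unbounded mixing distributions and robust estimation. Section~\ref{sec:disc} lists what remains open. The supporting results are proved in the appendices.

\subsection{Notation}
We write $\gamma$ for the standard Gaussian measure on $\R^d$, $\phi=\phi_1$, and $\chi^2(p\|q):=\int(p-q)^2/q$. The definition of $f_\mu$ extends to finite signed measures $\mu$. The letters $C,c$ denote positive universal constants that may change from line to line; $C_0,C_1,C_2$ are also universal. The symbols $\vee$ and $\wedge$ denote maximum and minimum. Throughout,
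\begin{align*}
    \bar R:=1+R^2,\qquad L:=\log(1/t),\qquad a_n:=\sqrt{2n},\qquad r_n:=\sqrt{8n/3},\qquad \ell_n:=\frac n2\log\frac n{2e}.
\end{align*}
In this notation,
\begin{align}
    \label{eq:tRfacts}
    t_R(n)=e^{\ell_n-Rr_n}\left(\frac{eR}{2n}\right)^n,\qquad
    \frac{d}{dn}\log t_R(n)=\log\frac R{\sqrt{8n}}-R\sqrt{\frac2{3n}}<0.
\end{align}
Hence $t_R$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$, and $\Psi_R$ is well defined. Since $\log3>1$, the ratio $\Psi_R(t)/t$ increases with $n$. It is therefore at least $1$ and decreasing in $t$.

\section{Main Results}
\label{sec:main}
We state the upper bound for the $\chi^2$-divergence, which dominates the other two divergences because $2H^2\le\mathrm{KL}\le\chi^2$.

\begin{theorem}[Dimension-free inequality between TV distance and $\chi^2$-divergence]
    \label{thm:main}
    There is a universal constant $C_0$ with the following property. Let $d\ge1$, $R>0$ and $t\in(0,1)$. If $\pi$ and $\eta$ are probability measures on a set $K\subset\R^d$ of Euclidean diameter at most $2R$, and $\TV(f_\pi,f_\eta)\le t$, then
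    \begin{align*}
        \sqrt{\chi^2(f_\pi\|f_\eta)}\le e^{C_0(1+R^2)}\,\Psi_R(t).
    \end{align*}
\end{theorem}

\begin{remark}
    For fixed $R$ and $t\downarrow0$, equation \eqref{def:tR} gives $n\sim2L/\log L$, and hence $\Psi_R(t)=t^{1-\alpha_R(t)}$ with
    \begin{align*}
        \alpha_R(t)=\frac{\log3}{\log L-\log\log L+\log\frac{16}{eR^2}+o(1)}.
    \end{align*}
    Taking $R=M\sqrt d$ shows that Theorem~\ref{thm:main} implies Theorem~2.1 of \citet{jung2026}. Even this expansion is much coarser than \eqref{def:Psi}, since it does not detect the factors $e^{R\sqrt{2n/3}}$ and $(n+1)^{-1/2}$.
\end{remark}

\begin{remark}
    The constant in Theorem~\ref{thm:main} must grow exponentially in $R^2$. Two point masses at distance $2R$ give $\chi^2=e^{4R^2}-1$, while $\Psi_R(t)\to1$ as $t\uparrow1$.
\end{remark}

\begin{corollary}[Exact order of the modulus]
    \label{cor:modulus}
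    The bounds \eqref{eq:headline} hold for every $d$ and every compact convex set $K\subset\R^d$ of diameter $2R>0$. They also hold if $H$ is replaced by $\sqrt{\mathrm{KL}}$ or $\sqrt{\chi^2}$ in the definition of $\omega$.
\end{corollary}
\begin{proof}
    The upper bound is Theorem~\ref{thm:main}. For the lower bound, place the one-dimensional pair of Theorem~\ref{thm:sharp} below on a segment of length $2R$ in $K$. This changes none of the divergences.
\end{proof}

As in \citet{jung2026}, we work with ratios to the standard Gaussian density. Put
\begin{align*}
    g_\mu(x):=\frac{f_\mu(x)}{\phi_d(x)}=\int e^{\langle\theta,x\rangle-\norm\theta_2^2/2}\,d\mu(\theta),\qquad
    \nu:=\frac{\pi+\eta}2,\qquad g:=\frac{g_\pi-g_\eta}2.
\end{align*}
The function $g$ extends to an entire function on $\CC^d$, and
\begin{align}
    \label{eq:gfacts}
    |g(x+iy)|\le g_\nu(x),\qquad \TV=\int|g|\,d\gamma,\qquad H^2\le\int\frac{g^2}{g_\nu}\,d\gamma,\qquad \chi^2=4\int\frac{g^2}{g_\eta}\,d\gamma.
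\end{align}
The proof of Theorem~\ref{thm:main} rests on two propositions, both proved in Appendix~\ref{app:main}. The first removes the dimension.

\begin{proposition}[Reduction to the complex plane]
    \label{prop:reduction}
    Let $\pi,\eta$ have finite second moments and $\TV(f_\pi,f_\eta)\le t$. Let $\mu\in\{\eta,\nu\}$, let $E\subseteq\R^d$ be a Borel set, and suppose that
    \begin{align*}
        D:=\int_E\frac{g^2}{g_\mu}\,d\gamma\in(0,\infty),\qquad
        \rho:=\frac{g^2\mathbf 1_E}{Dg_\mu},\qquad
        r:=\left(2\int\rho\log\rho\,d\gamma\right)^{1/2}<\infty.
    \end{align*}
    Then there are random vectors $Z\sim\gamma$ and $V$, with $\E\norm V_2^2\le1$ and $Z+rV\sim\rho\,d\gamma$, such that
    \begin{align*}
        w(z):=\E\log|g(Z+zV)|,\qquad \Lambda_\eta(x):=\E\log g_\eta(Z+xV),\qquad \Lambda_\nu(x):=\E\log g_\nu(Z+xV)
    \end{align*}
    have the following properties.
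    \begin{enumerate}
        \item $w$ is subharmonic on $\CC$, $w(x+iy)\le\Lambda_\nu(x)$, and $\frac12\log D=w(r)-\frac12\Lambda_\mu(r)-\frac14r^2$.
        \item For all $s\in\R$ and $\kappa\in(0,1)$,
        \begin{align*}
            j(s):=\log t+\frac{s^2}2-w(s)\ge0,\qquad \Lambda_\nu(s)\le\frac{\kappa s^2}2+\log\norm{g_\nu}_{L^{1/\kappa}(\gamma)}.
        \end{align*}
        \item If $r\ge1$ and the values of $\log\rho$ on $\{\rho>0\}$ lie in an interval of length $r$, then
        \begin{align*}
            \int_{-r}^r\frac{|s|}r\,e^{-(1+1/r)j(s)}\,ds\le4e^5.
        \end{align*}
    \end{enumerate}
\end{proposition}

The third property says that $j$ is at least about $\log r$ on average, which accounts for the factor $(n+1)^{-1/2}$ in $\Psi_R$. The second proposition solves the planar problem.

\begin{proposition}[Planar estimate]
    \label{prop:planar}
    Let $n,R>0$, $t\ge t_R(n)$, $a=a_n$, $x_0>a$ and $\lambda\in\R$. Let $w$ be subharmonic on $\CC$, with $w(x+iy)\le\lambda+R|x-x_0|$ everywhere and $j(s):=\log t+s^2/2-w(s)\ge0$ on $[-a,a]$. Then there are $p\in[0,1]$ and a function $q\ge0$ on $[-a,a]$ with integral $1-p$ such that
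    \begin{align}
        \label{eq:planar}
        w(x_0)-\frac{x_0^2}4\le\log t+\frac n2\log3-\frac{(x_0-r_n)^2}4-\int_{-a}^aj(s)q(s)\,ds+p\,(\lambda+Rr_n).
    \end{align}
    If $1.1a\le x_0\le1.2a$ and $R<a$, then also $q(s)\le2(a^2-s^2)^{-1/2}$ and $p\le1/\log(a/R)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Translate so that $0\in K$. We first show, for a large enough $C_1$, that if $n\ge C_1\bar R$ and $t_R(n)\le t\le e^{-2n}$, then
    \begin{align}
        \label{eq:goal}
        \sqrt{\chi^2(f_\pi\|f_\eta)}\le e^{\Theta+C\bar R},\qquad \Theta:=\log t+\frac n2\log3+\frac{Rr_n}2-\frac{\log n}2.
    \end{align}
    Write $a=a_n$. We choose $C_1\ge1$ so that $n\ge C_1\bar R$ implies $R\le a/20$, $1.2Ra+3R^2<n/2$ and $t_R(n)\le e^{-2n}$.

    \emph{Step 1: blocks and centering.}
    For $k\in\mathbb Z$, split the set $\{k\sqrt n\le\log(g^2/g_\eta)<(k+1)\sqrt n\}$ into two blocks, according to whether $|g|\le g_\eta$ or not. Fix a block $E$ of positive measure and apply Proposition~\ref{prop:reduction} with $\mu=\eta$. The density $\rho$ is bounded, so $r<\infty$.

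    Let $h_\pm:=\E\sup_{\theta\in K}\langle\theta,\pm V\rangle\ge0$ and $b:=(h_+-h_-)/2$. Then $h_++h_-\le2R\,\E\norm V_2\le2R$ and $|b|\le R$. Let $\Lambda$ be either $\Lambda_\eta$ or $\Lambda_\nu$. The gradients of $\log g_\eta$ and $\log g_\nu$ lie in the closed convex hull of $K$, so the slopes of $\Lambda$ lie in $[-h_-,h_+]\subseteq[b-R,b+R]$. Jensen's inequality gives $-2R^2\le\Lambda(0)\le0$. Define
    \begin{align*}
        \tilde w(z):=w(z+b)-b\Re z-\frac{b^2}2,\qquad \tilde\Lambda(x):=\Lambda(x+b)-bx-\frac{b^2}2,\qquad x_0:=r-b.
    \end{align*}
    Both functions $\tilde\Lambda$ are $R$-Lipschitz, and
    \begin{gather}
        |\tilde\Lambda(x)|\le R|x|+3R^2,\qquad \tilde w(x+iy)\le\tilde\Lambda_\nu(x),\qquad \log t+\frac{s^2}2-\tilde w(s)=j(s+b)\ge0,\label{eq:tilde}\\
        \frac12\log D=\tilde w(x_0)-\frac12\tilde\Lambda_\eta(x_0)-\frac{x_0^2}4.\label{eq:objective}
    \end{gather}
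    In particular, if $x_0>a$, then Proposition~\ref{prop:planar} applies to $\tilde w$ with $\lambda=\tilde\Lambda_\nu(x_0)$.

    \emph{Step 2: the bound for one block.} We claim that
    \begin{align}
        \label{eq:block}
        \frac12\log D\le\Theta+C\bar R-c\,(x_0-r_n)^2.
    \end{align}

    Suppose first that $x_0\le a$. Then $|x_0|\le a$, because $x_0\ge-R$. By \eqref{eq:tilde} and \eqref{eq:objective},
    \begin{align*}
        \frac12\log D\le\log t+\frac n2+\frac{Rr_n+3R^2}2.
    \end{align*}
    This gives \eqref{eq:block}, since $\log3>1$ and $(x_0-r_n)^2\le10n$.

    Suppose next that $x_0>a$ and $x_0\notin[1.1a,1.2a]$. As $r_n=2a/\sqrt3$, we have $\sqrt n\le x_0+r_n\le C|x_0-r_n|$. Dropping the integral in \eqref{eq:planar} and using \eqref{eq:tilde}, we get
    \begin{align*}
        \frac12\log D\le\log t+\frac n2\log3-\frac{(x_0-r_n)^2}4+CR|x_0-r_n|+CR^2.
    \end{align*}
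    Each of $CR|x_0-r_n|$ and $\frac12\log n$ is at most $(x_0-r_n)^2/16+C\bar R$, so \eqref{eq:block} holds again.

    Finally, suppose that $x_0\in[1.1a,1.2a]$. By \eqref{eq:tilde},
    \begin{align*}
        \tilde w(x_0)\le-2n+1.44n<-1.2Ra-3R^2\le\tilde\Lambda_\eta(x_0).
    \end{align*}
    Since $Z+rV\in E$ almost surely, $E$ must be a block on which $|g|\le g_\eta$. On such a block $g_\nu=g_\eta+g\le2g_\eta$, so $\tilde\Lambda_\nu(x_0)\le\tilde\Lambda_\eta(x_0)+\log2$.

    We have $p\le1/\log20<1/2$, so the probability density $\bar q:=q/(1-p)$ is at most $4(a^2-s^2)^{-1/2}$. Also $\sqrt n\le a+|b|\le r\le2a$, so the third part of Proposition~\ref{prop:reduction} applies. Jensen's inequality with respect to $\bar q$ yields
    \begin{align*}
        \left(1+\frac1r\right)\int j(s+b)\bar q(s)\,ds
        &\ge\int\bar q(s)\log\frac{|s+b|}{r\,\bar q(s)}\,ds-C\\
        &\ge\log a+\int\bar q(s)\log\frac{|s+b|\sqrt{a^2-s^2}}{8a^2}\,ds-C\ \ge\ \log a-C.
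    \end{align*}
    In the last step the logarithm is negative, so we may replace $\bar q$ by its upper bound; after rescaling by $a$, the integral is bounded uniformly over $|b|\le a/20$. Now $\log a\le r$ and $p\log a\le1+(0\vee\log R)$, and hence $\int j(s+b)q(s)\,ds\ge\frac12\log n-C\bar R$. Substituting into \eqref{eq:planar} and \eqref{eq:objective} gives
    \begin{align*}
        \frac12\log D\le\Theta+C\bar R-\frac{(x_0-r_n)^2}4-\left(\frac12-p\right)\left(\tilde\Lambda_\eta(x_0)+Rr_n\right).
    \end{align*}
    By \eqref{eq:tilde}, $\tilde\Lambda_\eta(x_0)+Rr_n\ge-R|x_0-r_n|-3R^2$. The last term is thus at most $(x_0-r_n)^2/8+2R^2$, which proves \eqref{eq:block}.

    \emph{Step 3: summing over blocks.}
    Because $|r-x_0|\le R$, inequality \eqref{eq:block} can be written as $\log D=\Theta'-y$ with $y\ge c(r-r_n)^2$, where $\Theta'=2\Theta+C\bar R$ is the same for all blocks. If the block has index $k$, then
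    \begin{align*}
        \frac{r^2}2+\Theta'-y=\int\rho\log\frac{g^2}{g_\eta}\,d\gamma\in\left[k\sqrt n,(k+1)\sqrt n\right].
    \end{align*}
    With $k_*:=(r_n^2/2+\Theta')/\sqrt n$, it follows that
    \begin{align*}
        |k-k_*|\le1+\frac{y+r_n|r-r_n|+(r-r_n)^2/2}{\sqrt n}\le C(1+y).
    \end{align*}
    Therefore $D\le Ce^{\Theta'-c|k-k_*|}$. There are two blocks for each $k$, and $\chi^2$ is four times the sum of the numbers $D$. This proves \eqref{eq:goal}.

    \emph{Step 4: conclusion.}
    Given $t\in(0,1)$, let $n$ solve \eqref{def:tR} and let $n_1:=C_1\bar R$. If $n\ge n_1$, then \eqref{eq:goal} is the desired bound. Otherwise $t>t_R(n_1)$, and it suffices to show $\sqrt{\chi^2}\le e^{C\bar R}t$. For $t\le e^{-2n_1}$ this is \eqref{eq:goal} applied with $n_1$. For $t>e^{-2n_1}$ it follows from $\chi^2\le e^{4R^2}$, which holds by joint convexity of $\chi^2$.
\end{proof}

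\section{Sharpness}
\label{sec:sharp}
The bound of Theorem~\ref{thm:main} is attained in dimension one, at every scale $t$. The extra parameter $\tau$ below is needed only in Section~\ref{sec:tails}.

\begin{theorem}[Sharpness of Theorem~\ref{thm:main}]
    \label{thm:sharp}
    The constant $C_0$ can be chosen so that the following holds. For all $R>0$ and $0<t<R\wedge1$, there are probability measures $\pi,\eta$ on $[-R,R]$ such that, for every $\tau\in(0,1]$, the measures $\pi_\tau:=(1-\tau)\delta_{-R}+\tau\pi$ and $\eta_\tau:=(1-\tau)\delta_{-R}+\tau\eta$ satisfy
    \begin{align*}
        \TV(f_{\pi_\tau},f_{\eta_\tau})\le\tau t,\qquad H(f_{\pi_\tau},f_{\eta_\tau})\ge\tau\,e^{-C_0(1+R^2)}\,\Psi_R(t).
    \end{align*}
\end{theorem}

We follow the plan of \citet{jung2026}: make $g$ resemble a polynomial, and put most of the mass of both measures on one common atom. We use the Hermite polynomial for the weight $e^{-x^2}$ instead of a monomial, and realize it with a Bessel kernel instead of by moment matching. The common atom is placed at the endpoint $-R$, which makes both densities as small as possible near the point $r_n$.

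\begin{lemma}[The extremal function]
    \label{lem:construction}
    For every positive integer $N\ge2R^2$, there is a continuous function $k:[-R,R]\to\R$ such that $G(x):=\int_{-R}^Re^{\theta(x-r_N)}k(\theta)\,d\theta$ satisfies:
    \begin{enumerate}
        \item $\int|G|\phi\le e^{C\bar R}N^{1/2}e^{\ell_N}$;
        \item $G(x)\ge e^{\ell_N-1}\,3^{N/2}e^{x^2/4}$ for $x\in[r_N,r_N+1]$;
        \item $\int|k|\le e^{C\bar R}N\left(2N/(eR)\right)^N$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The proof is in Appendix~\ref{app:sharp}.
\end{proof}

\begin{lemma}[From a signed measure to a pair of mixtures]
    \label{lem:pair}
    Let $\theta_0\in\R$, and let $\mu=\mu_+-\mu_-$ be a signed measure on $\R$ with $|\mu|(\R)\le1$. Define $\pi:=\mu_++(1-\mu_+(\R))\delta_{\theta_0}$ and $\eta:=\mu_-+(1-\mu_-(\R))\delta_{\theta_0}$. Then $\TV(f_\pi,f_\eta)\le\norm{f_\mu}_1$ and
    \begin{align*}
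        H^2(f_\pi,f_\eta)\ge\frac14\int\frac{\left(|f_\mu(x)|-\norm{f_\mu}_1\phi(x-\theta_0)\right)_+^2}{f_{|\mu|}(x)+2\phi(x-\theta_0)}\,dx.
    \end{align*}
\end{lemma}
\begin{proof}
    We have $f_\pi-f_\eta=f_\mu-\mu(\R)\phi(\cdot-\theta_0)$ and $|\mu(\R)|=|\int f_\mu|\le\norm{f_\mu}_1$. Both claims follow, using $H^2(p,q)\ge\frac14\int(p-q)^2/(p+q)$ for the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
    Let $n$ solve \eqref{def:tR}, and let $C_1$ be large. If $n\le C_1\bar R$, then $\Psi_R(t)\le e^{C\bar R}t$. Since $\TV(f_{\delta_R},f_{\delta_{-R}})=\gamma([-R,R])\ge(R\wedge1)/2$, we can take $\eta=\delta_{-R}$ and a measure $\pi$ on $\{-R,R\}$ with $\TV(f_\pi,f_\eta)=t/2$. The claim then follows from \eqref{eq:general}.

    Suppose now that $n>C_1\bar R$. Apply Lemma~\ref{lem:construction} with $N:=\lfloor n\rfloor-1$, and define
    \begin{align*}
        \varepsilon:=e^{-C_2\bar R}\,t\,N^{-1/2}e^{-\ell_N},\qquad d\mu(\theta):=\varepsilon\,e^{\theta^2/2-\theta r_N}k(\theta)\,d\theta,
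    \end{align*}
    so that $f_\mu=\varepsilon G\phi$. By \eqref{eq:tRfacts}, $t\le t_R(N+1)\le t_R(N)R/\sqrt{8N}$. Hence, for $C_2$ large enough,
    \begin{align*}
        \norm{f_\mu}_1\le t,\qquad \varepsilon\int|k|\le e^{(C-C_2)\bar R}N^{1/2}\frac t{t_R(N)}\,e^{-Rr_N}\le e^{-\bar R-Rr_N}.
    \end{align*}
    The second bound gives $|\mu|(\R)\le1$. It also gives $f_{|\mu|}(x)+2\phi(x+R)\le3e^{-Rr_N}\phi(x)$ for $x\in[r_N,r_N+1]$. On the same interval $G(x)\ge2\int|G|\phi$, provided that $C_1$ is large.

    Let $(\pi,\eta)$ be the pair of Lemma~\ref{lem:pair} for $\mu$ and $\theta_0=-R$. The pair for $\tau\mu$ is then $(\pi_\tau,\eta_\tau)$. Its total variation distance is at most $\tau t$, and
    \begin{align*}
        H^2(f_{\pi_\tau},f_{\eta_\tau})\ge\frac{\tau^2\varepsilon^2e^{Rr_N}}{48}\int_{r_N}^{r_N+1}G^2\phi
        \ge c\,\tau^2e^{-2C_2\bar R}\,t^2\,\frac{3^Ne^{Rr_N}}N.
    \end{align*}
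    Since $n-2\le N\le n$, the right side is at least $\tau^2e^{-C\bar R}\Psi_R(t)^2$.
\end{proof}

\section{Applications}
\label{sec:app}
The results of this section are proved in Appendix~\ref{app:app}.

\subsection{Unbounded Mixing Distributions}
\label{sec:tails}
\citet{jung2026} ask for the relation between $\TV$ and $H$ under sub-Gaussian and more general tails. For $m,\sigma>0$, let
\begin{align*}
    \mathcal T_{m,\sigma,d}:=\left\{\pi\text{ on }\R^d:\ \int\exp\left(\frac{\norm\theta_2^m}{2\sigma^m}\right)d\pi(\theta)\le2\right\}.
\end{align*}
For $m>2$, the answer follows by truncation, because \eqref{eq:headline} is uniform in $R$. For $m=2$, Proposition~\ref{prop:reduction} leads to the following extremal problem.

\begin{definition}
    \label{def:beta}
    Let $\kappa:=\sigma^2/(1+\sigma^2)$. A triple $(w,x_0,\lambda)$, with $w$ subharmonic on $\CC$ and $x_0,\lambda\ge0$, is \emph{admissible} if, for all $x,y\in\R$,
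    \begin{align}
        \label{eq:admissible}
        w(x)\le\frac{x^2}2-1,\qquad w(x+iy)\le\frac{\kappa x^2}2,\qquad w(x_0+iy)\le\lambda.
    \end{align}
    Its \emph{value} is $x_0^2/4+\lambda/2-w(x_0)$. We write $\beta(\sigma)$ for the infimum of the values of admissible triples.
\end{definition}

\begin{theorem}[General tails]
    \label{thm:tails}
    Fix $m,\sigma>0$ and write $\omega(t)=\omega(\mathcal T_{m,\sigma,d},t)$. The following hold as $t\downarrow0$, uniformly in $d$.
    \begin{enumerate}
        \item If $m>2$, then $\omega(t)=t^{1-\alpha(t)}$ with $\displaystyle\alpha(t)\sim\frac m{m-2}\cdot\frac{\log3}{\log\log(1/t)}$.
        \item If $m=2$, then $\omega(t)=t^{\beta(\sigma)+o(1)}$. Moreover, $\beta(\sigma)=\frac12$ for $\sigma\ge1$, $\frac12<\beta(\sigma)<1$ for $\sigma<1$, and
        \begin{align*}
            1-\beta(\sigma)\sim\frac{\log3}{\log(1/\sigma^2)}\qquad\text{as }\sigma\downarrow0.
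        \end{align*}
        \item If $m<2$, then $c\sqrt t\le\omega(t)\le\sqrt t$.
    \end{enumerate}
\end{theorem}

Thus the inequality $H\le\TV^{1-o(1)}$ holds for $m>2$ and fails on every sub-Gaussian class, however small $\sigma$ is. The threshold $\sigma=1$ also appears in the comparison of $\mathrm{KL}$ with $H^2$ by \citet{jia2023}.

\subsection{Robust Density Estimation}
Suppose that $X_1,\ldots,X_N$ are i.i.d.\ from $(1-\epsilon)P_{f_\pi}+\epsilon Q$, where $P_{f_\pi}$ has density $f_\pi$ and $Q$ is arbitrary. Theorems~4.5 and 4.6 of \citet{jung2026} bound the minimax Hellinger risk with the same gap as in \eqref{eq:JG}. For large samples, Corollary~\ref{cor:modulus} closes this gap.

\begin{theorem}[Minimax risk under Huber contamination]
    \label{thm:robust}
    Let $K\subset\R^d$ be compact and convex, with diameter $2R>0$. For all sufficiently small $\epsilon$ and all $N\ge\epsilon^{-2}\log^{d+1}(1/\epsilon)$,
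    \begin{align*}
        \inf_{\widehat f}\sup_{\pi\in\mathcal P_K,\,Q}\E\left[H^2\left(f_\pi,\widehat f\right)\right]\asymp\Psi_R(\epsilon)^2,
    \end{align*}
    where the implied constants depend only on $K$ and $d$.
\end{theorem}

\section{Discussion}
\label{sec:disc}
For bounded mixing distributions on a convex set, the worst case is one-dimensional up to a constant factor, and it depends on the set only through its diameter. Three questions are not settled here. First, we do not determine the constant factor in \eqref{eq:headline}. Second, when $R^2$ is comparable to $\log(1/t)$, the factors $e^{\pm C_0\bar R}$ are powers of $t$, so \eqref{eq:headline} does not give the exact exponent in that regime. Third, for $0<\sigma<1$ we have only a variational formula for $\beta(\sigma)$, and we do not know whether it has a closed form.

\appendix

\section{Proof of the Main Results}
\label{app:main}

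\subsection{Preliminaries: F\"ollmer's Drift and Potentials}

\begin{lemma}[F\"ollmer's drift]
    \label{lem:follmer}
    Let $\rho$ be a probability density with respect to $\gamma$ with $\int\rho\log\rho\,d\gamma=r^2/2<\infty$. On some filtered probability space there are a standard Brownian motion $B$ in $\R^d$ and an adapted process $u$ such that
    \begin{align*}
        X:=B_1+\int_0^1u_\tau\,d\tau,\qquad M:=\int_0^1\langle u_\tau,dB_\tau\rangle,\qquad Q:=\int_0^1\norm{u_\tau}_2^2\,d\tau
    \end{align*}
    satisfy $X\sim\rho\,d\gamma$, $\E Q=r^2$, and $\log\rho(X)=M+Q/2$ almost surely.
\end{lemma}
This is Theorem~2 of \citet{lehec2013}, applied to the density on Wiener space given by $\rho$ of the path at time one. The last identity is established in the proof of that theorem.

We use two standard facts about subharmonic functions \citep[Chapters~2 and 4]{ransford1995}. The first is the \emph{three-lines theorem}: if $w$ is subharmonic on $\CC$ and bounded above on vertical strips, then $x\mapsto\sup_yw(x+iy)$ is convex. The second is the \emph{maximum principle}. Let $\Omega\subset\CC$ be a domain whose complement contains a segment, and let $\mathfrak m$ be its harmonic measure at $x_0\in\Omega$, that is, the exit distribution of planar Brownian motion started at $x_0$. If $v$ is upper semicontinuous and bounded above on $\CC$, and subharmonic on $\Omega$, then $v(x_0)\le\int v\,d\mathfrak m$.

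For real $k\ge0$ and $z\in\CC$, let $\xi_k(z)$ be a root of largest modulus of $\xi^2-z\xi+k/2=0$. Define
\begin{align*}
    U_n(z):=\int_0^n\log|\xi_k(z)|\,dk.
\end{align*}
This is the logarithmic potential of the semicircle distribution of mass $n$ on $[-a_n,a_n]$. We derive the properties we need directly.

\begin{lemma}[Semicircle potential]
    \label{lem:U}
    The function $U_n$ is continuous on $\CC$ and harmonic off $[-a_n,a_n]$, and $U_n(z)-n\log|z|\to0$ as $z\to\infty$. Moreover:
    \begin{enumerate}
        \item $|\xi_k(x+iy)|\ge|y|$, and hence $U_n(x+iy)\ge n\log|y|$.
        \item $U_n(s)=s^2/2+\ell_n$ for $s\in[-a_n,a_n]$.
        \item The function $\Delta(x):=U_n(x)-\ell_n-\frac{x^2}4-\frac n2\log3$ satisfies $\Delta(x)\le-\frac14(x-r_n)^2$ for $x>a_n$, and $\Delta(x)\ge-\frac34(x-r_n)^2$ for $x\ge r_n$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Off $[-a_k,a_k]$, the function $\xi_k(z)=(z+\sqrt{z^2-2k})/2$ is holomorphic and asymptotic to $z$. Its modulus is continuous on $\CC$ and at least $\sqrt{k/2}$, with equality on $[-a_k,a_k]$. This gives the initial assertions. Part~1 follows from $\Im z=(1-k/(2|\xi_k|^2))\Im\xi_k$.

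    For $x\ge a_n$, the substitution $k=2\xi(x-\xi)$ and integration by parts give
    \begin{align}
        \label{eq:Uformula}
        U_n(x)=n\log\xi_n(x)+(x-\xi_n(x))^2.
    \end{align}
    For $0<s\le a_n$, apply this with $k_0:=s^2/2$ in place of $n$. Then $U_n(s)=k_0\log(s/2)+s^2/4+\int_{k_0}^n\frac12\log(k/2)\,dk=s^2/2+\ell_n$. Part~2 follows by symmetry and continuity.

    Finally, $\xi_n(r_n)=3r_n/4$, so \eqref{eq:Uformula} gives $\Delta(r_n)=0$. Also $U_n'(x)=x-\sqrt{x^2-2n}$, so $\Delta'(r_n)=0$ and $\Delta''(x)=\frac12-x/\sqrt{x^2-2n}$. This is at most $-\frac12$ for $x>a_n$ and at least $-\frac32$ for $x\ge r_n$.
\end{proof}

The next function is modeled on the large-order behavior of $\log|\zeta^{-n}I_n(R\zeta)|$, where $I_n$ is the modified Bessel function.

\begin{lemma}[Bessel potential]
    \label{lem:B}
    Let $\Gamma:=\{iy:|y|\ge n/R\}$. On $\CC\setminus\Gamma$, let $S(\zeta):=\sqrt{n^2+R^2\zeta^2}$ be the branch with positive real part, and define
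    \begin{align*}
        \mathcal B(\zeta):=\Re S(\zeta)-n\log\frac{|n+S(\zeta)|}R.
    \end{align*}
    Then $\mathcal B$ is harmonic off $\Gamma$ and extends continuously to $\CC$, with $\mathcal B(iy)=-n\log|y|$ on $\Gamma$. For real $\zeta$, we have $\mathcal B(\zeta)\ge\mathcal B(0)=n\log(eR/(2n))$. For all $\zeta$, we have $\mathcal B(\zeta)\ge R|\Re\zeta|-n\log(|\zeta|+2n/R)$.
\end{lemma}
\begin{proof}
    On $\Gamma$, both boundary values of $S$ are purely imaginary, and $|n+S|=R|y|$. For real $\zeta$ we have $S\ge n$, so $\mathcal B(\zeta)-\mathcal B(0)=S-n-n\log(1+\frac{S-n}{2n})\ge0$. In general, $|n+S|\le2n+R|\zeta|$, and
    \begin{equation*}
        2(\Re S)^2=|S^2|+\Re(S^2)\ge R^2\left(|\zeta|^2+\Re(\zeta^2)\right)=2R^2(\Re\zeta)^2.\qedhere
    \end{equation*}
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
    Apply Lemma~\ref{lem:follmer}, and define
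    \begin{align*}
        Z:=B_1,\qquad V:=\frac1r\int_0^1u_\tau\,d\tau,\qquad X_s:=Z+sV,\qquad Y_s:=\frac srM+\frac{s^2}{2r^2}Q.
    \end{align*}
    If $r=0$, take $V=0$ and $Y_s=0$. Then $X_r=X$, $\E\norm V_2^2\le1$ and $\E|M|\le r$. Also $\E Y_s\le s^2/2$, with equality if $r>0$. For every real $s$ and every Borel function $\Phi\ge0$,
    \begin{align}
        \label{eq:girsanov}
        \E\left[\Phi(X_s)e^{-Y_s}\right]\le\int\Phi\,d\gamma.
    \end{align}
    Indeed, if the drift is stopped when $\int_0^\tau\norm u_2^2$ reaches $T$, then Girsanov's theorem gives equality. Stopping has no effect on the event $\{Q<T\}$, so \eqref{eq:girsanov} follows by letting $T\to\infty$.

    \emph{Part 1.} For any probability measure $\mu'$ with finite second moment,
    \begin{align}
        \label{eq:loggbounds}
        \int\left(\langle\theta,x\rangle-\frac{\norm\theta_2^2}2\right)d\mu'(\theta)\le\log g_{\mu'}(x)\le\frac{\norm x_2^2}2.
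    \end{align}
    Hence $\Lambda_\eta$ and $\Lambda_\nu$ are finite. Taking expectations in $2\log|g(X)|=\log\rho(X)+\log g_\mu(X)+\log D$ gives the formula for $\log D$ and shows that $w(r)$ is finite. Almost surely, $z\mapsto\log|g(Z+zV)|$ is subharmonic. By \eqref{eq:gfacts} it is at most $\log g_\nu(X_{\Re z})$, which has an integrable majorant on each vertical strip by \eqref{eq:loggbounds}. Thus $w(z)\le\Lambda_\nu(\Re z)$, $w$ is upper semicontinuous by Fatou's lemma, and $w$ has the sub-mean-value property by Fubini's theorem.

    \emph{Part 2.} By \eqref{eq:girsanov} and Jensen's inequality, $\E\log\Phi(X_s)\le s^2/2+\log\int\Phi\,d\gamma$. Take $\Phi=|g|$ and then $\Phi=g_\nu^{1/\kappa}$.

    \emph{Part 3.} The variable $Y_r=\log\rho(X)$ has mean $r^2/2$, so the hypothesis gives $|Y_r-r^2/2|\le r$. Since
    \begin{align*}
        Y_s-\frac{s^2}2=\frac sr\left(1-\frac sr\right)M+\frac{s^2}{r^2}\left(Y_r-\frac{r^2}2\right),
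    \end{align*}
    we have $\E|Y_s-s^2/2|\le3r$ for $|s|\le r$. Let $J_s:=Y_s-\log(|g(X_s)|/t)$. Then $\E J_s=j(s)$, and $\E e^{-J_s}\le1$ by \eqref{eq:girsanov}. Consequently $\E|J_s|\le j(s)+2$. Define
    \begin{align*}
        k(s,x):=\frac{|s|}{4r}\exp\left(-\frac1r\left|\frac{s^2}2-\log\frac{|g(x)|}t\right|\right).
    \end{align*}
    Substituting $v=s^2/(2r)$ on each half-line shows that $\int_\R k(s,x)\,ds\le1$ for every $x$. Applying \eqref{eq:girsanov} with $\Phi=|g|\,k(s,\cdot)/t$ and integrating in $s$, we obtain
    \begin{align*}
        \int_{-r}^r\E\left[e^{-J_s}k(s,X_s)\right]ds\le\int\frac{|g|}t\,d\gamma\le1.
    \end{align*}
    On the other hand, $|s^2/2-\log(|g(X_s)|/t)|\le|Y_s-s^2/2|+|J_s|$. Whenever $j(s)<\infty$, Jensen's inequality therefore gives
    \begin{align*}
        \E\left[e^{-J_s}k(s,X_s)\right]\ge\frac{|s|}{4r}\exp\left(-j(s)-\frac{3r+j(s)+2}r\right)\ge\frac{|s|}{4e^5r}\,e^{-(1+1/r)j(s)}.
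    \end{align*}
    The last two displays prove the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:planar}]
    Let $I:=[-a,a]$ and $\Omega:=\CC\setminus(I\cup(x_0+\Gamma))$. Let $\mathfrak m$ be the harmonic measure of $\Omega$ at $x_0$, and set $p:=\mathfrak m(x_0+\Gamma)$. On $I$, the measure $\mathfrak m$ is dominated by the harmonic measure of $\CC\setminus I$. It therefore has a density $q$ there, with
    \begin{align}
        \label{eq:qbound}
        q(s)\le\frac{\sqrt{x_0^2-a^2}}{\pi(x_0-s)\sqrt{a^2-s^2}}.
    \end{align}
    Consider $v(z):=w(z)-\mathcal B(z-x_0)-U_n(z)$. It is upper semicontinuous on $\CC$ and subharmonic on $\Omega$. By Lemma~\ref{lem:B}, $v(z)\le\lambda+n\log(|z-x_0|+2n/R)-U_n(z)$, so $v$ is bounded above. Put $A:=\ell_n+\mathcal B(0)-\log t$. Lemmas~\ref{lem:U} and \ref{lem:B} show that $v\le\lambda$ on $x_0+\Gamma$ and that $v(s)\le-j(s)-A$ on $I$. By the maximum principle,
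    \begin{align*}
        w(x_0)\le U_n(x_0)+\mathcal B(0)-\int_Ijq-(1-p)A+p\lambda=\log t+U_n(x_0)-\ell_n-\int_Ijq+p(\lambda+A).
    \end{align*}
    Since $t\ge t_R(n)$, \eqref{eq:tRfacts} gives $A\le Rr_n$. Part~3 of Lemma~\ref{lem:U} now yields \eqref{eq:planar}.

    Suppose that $1.1a\le x_0\le1.2a$ and $R<a$. The bound on $q$ follows from \eqref{eq:qbound} and $\sqrt{21}/\pi<2$. The function $\log(2|\xi_n(z)|/a)$ is continuous and nonnegative on $\CC$ and harmonic on $\Omega$. It is less than $1$ at $x_0$, and at least $\log(2n/(Ra))=\log(a/R)$ on $x_0+\Gamma$. Applying the maximum principle to its negative gives $p\log(a/R)\le1$.
\end{proof}

\section{Proof of the Sharpness}
\label{app:sharp}

\subsection{Preliminaries: Hermite Polynomials and Bessel Functions}
Let $P_N$ be the monic Hermite polynomial for the weight $e^{-x^2}$. Its zeros are real and symmetric about the origin, and \citep[Section~5.5]{szego1939}
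\begin{align}
    \label{eq:hermite}
    P_{k+1}(x)=xP_k(x)-\frac k2P_{k-1}(x),\qquad \int P_N^2e^{-x^2}dx=\sqrt\pi\,2^{-N}N!\le CN^{1/2}e^{2\ell_N}.
\end{align}

\begin{lemma}
    \label{lem:hermite}
    For $x\ge a_N$ we have $P_N(x)\ge e^{U_N(x)}$. In particular, all zeros of $P_N$ lie in $[-a_N,a_N]$.
\end{lemma}
\begin{proof}
    The numbers $\xi_k=\xi_k(x)$ are positive and decreasing in $k\in[0,N]$. We claim that $P_{k+1}/P_k\ge\xi_k$ at $x$ for integers $0\le k<N$. For $k=0$ both sides equal $x$. Inductively, $P_{k+1}/P_k\ge x-k/(2\xi_{k-1})\ge x-k/(2\xi_k)=\xi_k$. Hence $\log P_N(x)\ge\sum_{k=0}^{N-1}\log\xi_k\ge U_N(x)$.
\end{proof}

Let $k_0$ be the probability density proportional to $(R^2-\theta^2)_+^{N+1/2}$, and let $\mathcal K(\zeta):=\int e^{\theta\zeta}k_0(\theta)\,d\theta$. Poisson's integral for the Bessel function \citep[Section~2.3]{watson1944} gives
\begin{align*}
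    \mathcal K(\zeta)=\sum_{l\ge0}\frac{(N+1)!\,(R\zeta/2)^{2l}}{l!\,(N+1+l)!},\qquad
    \mathcal K(iy)=\left(\frac{y_0}y\right)^{N+1}J_{N+1}(Ry),\qquad y_0:=\frac2R\left((N+1)!\right)^{\frac1{N+1}}.
\end{align*}
Since $|J_{N+1}|\le1$ on $\R$ and $|\mathcal K(iy)|\le1$, we have for real $x,y$
\begin{align}
    \label{eq:kernel}
    1\le\mathcal K(x)\le e^{R^2x^2/(4N)},\qquad |\mathcal K(iy)|\le\left(\frac{y_0}{|y|\vee y_0}\right)^{N+1},\qquad \frac{2(N+1)}{eR}\le y_0\le\frac{2(N+1)}R.
\end{align}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:construction}]
    The density $k_0$ is $N$ times continuously differentiable on $\R$. Define $k:=P_N(r_N-\frac d{d\theta})k_0$. Integration by parts gives
    \begin{align*}
        G(z)=P_N(z)\,\mathcal K(z-r_N).
    \end{align*}
    Part~2 follows from $\mathcal K\ge1$, Lemma~\ref{lem:hermite} and part~3 of Lemma~\ref{lem:U}.

    For part~1, on $|x|\le5\sqrt N$ we have $\mathcal K(x-r_N)\le e^{12R^2}$. By Cauchy--Schwarz and \eqref{eq:hermite}, this region contributes at most $Ce^{12R^2}N^{1/2}e^{\ell_N}$ to $\int|G|\phi$. On $|x|>5\sqrt N$ we have $\mathcal K(x-r_N)\le e^{x^2/4}$, because $N\ge2R^2$. There also $|P_N(x)|\le|x|^N\le(4N/e)^{N/2}e^{x^2/8}$. The contribution of this region is at most
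    \begin{align*}
        8^{N/2}e^{\ell_N}\int_{|x|>5\sqrt N}e^{-x^2/8}\,dx\le Ce^{\ell_N}.
    \end{align*}

    For part~3, note that $(r_N+a_N)^2\le10N$. By \eqref{eq:kernel},
    \begin{align*}
        |P_N(r_N+iy)|\le(y^2+10N)^{N/2}\le(|y|\vee y_0)^Ne^{5N^2/y_0^2}\le(|y|\vee y_0)^Ne^{10R^2},
    \end{align*}
    and so $|G(r_N+iy)|\le e^{10R^2}y_0^{N+1}/(|y|\vee y_0)$. The function $y\mapsto G(r_N+iy)$ is the Fourier transform of $k$. Cauchy--Schwarz and Plancherel's theorem give
    \begin{align*}
        \int|k|\le\left(2R\int k^2\right)^{1/2}\le Ce^{10R^2}(Ry_0)^{1/2}y_0^N.
    \end{align*}
    Finally, $Ry_0\le4N$, and $y_0^N=y_0^{N+1}/y_0\le eN!\,(2/R)^N\le CN^{1/2}(2N/(eR))^N$.
\end{proof}

\section{Proof of the Applications}
\label{app:app}

\subsection{Preliminaries: Entire Functions and Truncation}
The following is the extension theorem of \citet{ohsawa1988} in the case of a single point of $\CC$.

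\begin{lemma}[$L^2$ extension]
    \label{lem:ohsawa}
    Let $W$ be subharmonic on $\CC$, with $W(z_0)>-\infty$. There is an entire function $F$ such that $F(z_0)=e^{W(z_0)}$ and
    $\int_\CC|F|^2e^{-2W}(1+|z-z_0|^2)^{-2}\,dx\,dy\le C$.
\end{lemma}

\begin{lemma}[Truncation]
    \label{lem:truncation}
    Fix $m,\sigma>0$ and $\delta\in(0,1)$. Put $R_+:=\sigma(6L)^{1/m}$ and $R_-:=\frac\sigma2(2\delta L)^{1/m}$. For all small $t$ and all $d$,
    \begin{align}
        \label{eq:sandwich}
        t^\delta e^{-C_0(1+R_-^2)}\Psi_{R_-}(t^{1-\delta})\le\omega(\mathcal T_{m,\sigma,d},t)\le2t+e^{C_0(1+R_+^2)}\Psi_{R_+}(3t).
    \end{align}
    Moreover, as $L/R^2\to\infty$, uniformly in $R\ge1$,
    \begin{align}
        \label{eq:Psiasymp}
        \log\frac{\Psi_R(t)}t\pm C_0\bar R=(\log3+o(1))\frac L{\log(L/R^2)}.
    \end{align}
\end{lemma}
\begin{proof}
    A measure in $\mathcal T_{m,\sigma,d}$ has mass at most $2t^3\le t^2$ outside the ball of radius $R_+$. Moving this mass to the origin changes the mixture by at most $t^2$ in $\TV$, and hence by at most $t$ in $H$. Theorem~\ref{thm:main} then gives the upper bound.

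    For the lower bound, apply Theorem~\ref{thm:sharp} with radius $R_-$, level $t^{1-\delta}$ and $\tau=t^\delta$, and translate the pair by $R_-$. The integral in the definition of $\mathcal T_{m,\sigma,d}$ is then at most $1+t^\delta e^{\delta L}=2$.

    Finally, $y:=n/R^2$ solves $L/R^2=\frac y2\log(8y/e)+\sqrt{8y/3}$. Thus $y\to\infty$ and $n\sim2L/\log(L/R^2)$. The terms $\bar R$, $R\sqrt n$ and $\log(n+1)$ are all $o(n)$, which gives \eqref{eq:Psiasymp}.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Theorem~\ref{thm:tails}]
    \emph{Parts 1 and 3.} If $m>2$, then $\log(L/R_\pm^2)\sim(1-2/m)\log L$. Part~1 follows from Lemma~\ref{lem:truncation} by letting $\delta\downarrow0$. If $m<2$, take $\eta=\delta_0$ and $\pi=(1-t)\delta_0+t\delta_{2\sqrt L}$ on the first coordinate axis. Both belong to the class for small $t$, and $\TV\le t$. The half-space $\{x_1>2\sqrt L\}$ has probability at least $t/2$ under $f_\pi$ and at most $t^2$ under $f_\eta$, so $H^2\ge ct$. The upper bound is \eqref{eq:general}.

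    For the rest of the proof, $m=2$. The value of an admissible triple equals
    \begin{align}
        \label{eq:value}
        \frac12+\frac12\left(\frac{x_0^2}2-1-w(x_0)\right)+\frac12\left(\lambda-w(x_0)\right),
    \end{align}
    and both brackets are nonnegative. The triple with $w\equiv-1$ and $x_0=\lambda=0$ has value $1$. Hence $\frac12\le\beta(\sigma)\le1$.

    \emph{Upper bound on $\omega$.} Since $1/\kappa-1=\sigma^{-2}$, Minkowski's inequality gives
    \begin{align*}
        \norm{g_\nu}_{L^{1/\kappa}(\gamma)}\le\int e^{\norm\theta_2^2/(2\sigma^2)}\,d\nu(\theta)\le2.
    \end{align*}
    Let $D:=\int g^2/g_\nu\,d\gamma$, so that $H^2\le D\le t$. As $\beta(\sigma)\le1$, we may assume $D\ge t^2$. Apply Proposition~\ref{prop:reduction} with $\mu=\nu$ and $E=\R^d$. Here $r<\infty$, because $\rho\le g_\nu/D\in L^{1/\kappa}(\gamma)$. We have
    \begin{align*}
        -L\le\frac12\log D\le\frac12\Lambda_\nu(r)-\frac{r^2}4\le\frac{\log2}2-\frac{(1-\kappa)r^2}4.
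    \end{align*}
    Hence $r=O(\sqrt L)$, and \eqref{eq:loggbounds} gives $\Lambda_\nu(r)\ge-O(\sqrt L)$, with constants depending only on $\sigma$. The function $z\mapsto(w(\sqrt Lz)-\log2)/L$, together with $x_0=r/\sqrt L$ and $\lambda=(0\vee\Lambda_\nu(r))/L$, forms an admissible triple. Its value is at least $\beta(\sigma)$, and so $\log H\le\frac12\log D\le-\beta(\sigma)L+O(\sqrt L)$.

    \emph{Lower bound on $\omega$.} It suffices to take $d=1$. The class is convex, so $\TV=t$ is attained for all small $t$, and \eqref{eq:general} gives $\omega(t)\ge t/\sqrt2$. It remains to show that $\omega(t)\ge t^{\beta'+o(1)}$ whenever an admissible triple $(w,x_0,\lambda)$ has value $\beta'<1$. Fix such a triple, and note that $w(x_0)>-1$.

    Apply Lemma~\ref{lem:ohsawa} to $W(z):=Lw(z/\sqrt L)$ at $z_0:=\sqrt Lx_0$, and define
    \begin{align*}
        G(z):=\frac{F(z)+\overline{F(\bar z)}}2\left(\frac{\sinh(z-z_0)}{z-z_0}\right)^4.
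    \end{align*}
    This function is entire and real on $\R$, and $G(z_0)=e^{Lw(x_0)}$. Let $W^*(z)$ be the supremum of $W$ over the unit discs centered at $z$ and $\bar z$. The sub-mean-value inequality for $|F|^2$ and the bound $|\sinh\zeta/\zeta|\le Ce^{|\Re\zeta|}/(1+|\zeta|)$ give
    \begin{align*}
        (1+y^2)|G(x+iy)|\le C\exp\left(4|x-z_0|+W^*(x+iy)\right).
    \end{align*}
    Write $\mathcal M(x)$ for the supremum of the left side over $y$. We draw four consequences.
    \begin{enumerate}
        \item[(a)] $\log\mathcal M(x)\le\kappa x^2/2+5|x|+O(\sqrt L)$, by the second condition in \eqref{eq:admissible}.
        \item[(b)] $\log\mathcal M(z_0)\le\lambda L+o(L)$, because $x\mapsto\sup_yw(x+iy)$ is convex and hence continuous.
        \item[(c)] $\int|G|\phi\le e^{-L+o(L)}$. Indeed, for fixed $T$, upper semicontinuity and the first condition in \eqref{eq:admissible} give $W^*(x)\le x^2/2-L+o(L)$ uniformly on $|x|\le T\sqrt L$. For large $T$, the remaining range is handled by (a).
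        \item[(d)] $G\ge G(z_0)/2$ on an interval $I_L\subseteq[z_0,z_0+1]$ of length $e^{-o(L)}$. This follows from Cauchy's estimate for $G'$, since upper semicontinuity gives $|G|\le e^{o(L)}G(z_0)$ on $|z-z_0|\le1$.
    \end{enumerate}
    Define $k(\theta):=\frac1{2\pi}\int G(x+iy)e^{-\theta(x+iy)}\,dy$. This is real, does not depend on $x$ by Cauchy's theorem, and satisfies $|k(\theta)|\le e^{-\theta x}\mathcal M(x)$. Taking $x=\theta/\kappa$ in (a) gives
    \begin{align}
        \label{eq:ktail}
        e^{\theta^2/2}|k(\theta)|\le\exp\left(-\frac{\theta^2}{2\sigma^2}+\frac{5|\theta|}\kappa+O(\sqrt L)\right),
    \end{align}
    and Fourier inversion gives $G(x)=\int e^{\theta x}k(\theta)\,d\theta$.

    Let $\mu$ have density $e^{\theta^2/2}k(\theta)\mathbf 1\{|\theta|\le T\sqrt L\}$. By \eqref{eq:ktail}, if the constant $T$ is large, then $f_\mu-G\phi$ is at most $e^{-(2+x_0^2)L}$ in both the $L^1$ and the supremum norm. Also $\int e^{\theta^2/(2\sigma^2)}d|\mu|\le e^{O(\sqrt L)}$. On $I_L$, (b) gives
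    \begin{align*}
        f_{|\mu|}\le2T\sqrt L\,e^{T\sqrt L}\mathcal M(z_0)\,\phi\le e^{\lambda L+o(L)}\phi.
    \end{align*}
    Fix $\delta>0$ and apply Lemma~\ref{lem:pair} to $t^\delta\mu$ with $\theta_0=0$. For small $t$, the resulting pair lies in $\mathcal T_{2,\sigma,1}$, and $\TV\le t$ by (c). Since $w(x_0)>-1$, (c) and (d) give $f_\mu-\norm{f_\mu}_1\phi\ge\frac14e^{Lw(x_0)}\phi$ on $I_L$. Using $\lambda\ge0$, we conclude that
    \begin{align*}
        H^2\ge t^{2\delta}\exp\left(L\left(2w(x_0)-\lambda-\frac{x_0^2}2-o(1)\right)\right)=t^{2(\beta'+\delta)+o(1)}.
    \end{align*}
    As $\delta$ is arbitrary, $\omega(t)=t^{\beta(\sigma)+o(1)}$.

    \emph{Small $\sigma$.} In Lemma~\ref{lem:truncation}, the ratios $L/R_\pm^2$ are now constant multiples of $\sigma^{-2}$. Divide \eqref{eq:sandwich} by $t$, take logarithms, divide by $L$, and use \eqref{eq:Psiasymp}. Letting $t\downarrow0$, then $\sigma\downarrow0$, and then $\delta\downarrow0$ gives $1-\beta(\sigma)\sim\log3/\log(1/\sigma^2)$. Since $\beta$ is nonincreasing by definition, $\beta(\sigma)<1$ for all $\sigma>0$.

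    \emph{The threshold.} If $\sigma\ge1$, then $\kappa\ge\frac12$. The triple $w(z)=\sqrt2\Re z-2$, $x_0=\sqrt2$, $\lambda=0$ is then admissible and has value $\frac12$.

    Now let $\sigma<1$, so that $\kappa<\frac12$. Consider an admissible triple of value $(1+\delta)/2$ with $0\le\delta\le\frac12$. Both brackets in \eqref{eq:value} lie in $[0,\delta]$. This gives $x_0^2/2-1\ge w(x_0)\ge-\frac12$ and $x_0^2/2-\frac32\le w(x_0)\le x_0^2/4$, so $1\le x_0\le\sqrt6$. Define
    \begin{align*}
        v(\zeta):=w(x_0+\zeta)-\max\left\{\lambda,\frac{x_0^2}2-1\right\},
    \end{align*}
    so that $v(0)\ge-\delta$. Apply the three-lines theorem to $w$ on the strips over $[0,x_0]$ and $[x_0,2x_0]$. It shows that, on the closed unit disc, $v\le0$ where $\Re\zeta\le0$, and $v\le2\kappa x_0\Re\zeta$ where $\Re\zeta\ge0$. On the real axis, $v(\zeta)\le x_0\zeta+\zeta^2/2$.

    It follows that $v(\zeta)-x_0\Re\zeta\le\sqrt6\,|\zeta|^{3/2}$ on the boundary of the quarter disc $\{|\zeta|<1,\ \frac\pi2<\arg\zeta<\pi\}$. There this bound is dominated by the harmonic function $7|\zeta|^{3/2}\cos(\frac32(\arg\zeta-\frac{3\pi}4))$. The same argument applies to the lower quarter disc. Hence $v(\zeta)\le x_0\Re\zeta+7|\zeta|^{3/2}$ on the left half of the disc. Averaging $v$ over the circle of radius $s<1$ gives
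    \begin{align*}
        -\delta\le v(0)\le-\frac{(1-2\kappa)s}\pi+4s^{3/2}.
    \end{align*}
    The choice $s=((1-2\kappa)/(8\pi))^2$ yields $\delta\ge c(1-2\kappa)^3$. Therefore $\beta(\sigma)>\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
    Two distributions at total variation distance at most $\epsilon/(1-\epsilon)$ have a common $\epsilon$-contamination \citep{chen2018}. No estimator can distinguish them, so by the triangle inequality the minimax risk is at least $\omega(\mathcal P_K,\epsilon)^2/4$. Corollary~\ref{cor:modulus} gives the lower bound.

    For the upper bound, apply Proposition~4.4 of \citet{jung2026} to a cube containing $K$. It provides an estimator with $\E\,\TV^2(f_\pi,\widehat f)\lesssim\epsilon^2+\log^{d+1}(N)/N$ uniformly over $\pi$ and $Q$, and the right side is $O(\epsilon^2)$ in our range of $N$. Projecting $\widehat f$ in total variation onto the compact set $\{f_\eta:\eta\in\mathcal P_K\}$ at most doubles the error. Since $\Psi_R(t)/t$ is decreasing, Theorem~\ref{thm:main} shows that the projected estimator satisfies
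    \begin{align*}
        H\left(f_\pi,\widehat f\right)\le e^{C_0\bar R}\,\frac{\Psi_R(\epsilon)}\epsilon\left(\TV\left(f_\pi,\widehat f\right)\vee\epsilon\right).
    \end{align*}
    Squaring and taking expectations completes the proof.
\end{proof}

\end{document}
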